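\documentclass[twoside,10pt]{article}

\usepackage{amsmath,latexsym,amssymb}

\def\demo{\noindent{\bf Proof. }}
\def\QED{\hfill$\Box$}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\fw}{{\mathfrak w}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\odd}{{\rm odd}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\grade}{grade}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title{\bf Castelnuovo-Mumford regularity of \\ special fiber rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
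\maketitle

\begin{abstract}
Let $I$ be an ideal of positive grade in a Noetherian local ring,
with associated graded ring $\cG$ and special fiber ring $\cF$.
Jayanthan and Nanduri asked whether $\reg\cF\leq\reg\cG$. We show
that the answer is negative, and that no function of $\reg\cG$ and
the dimension bounds $\reg\cF$: For every $t\geq 2$ there is a
monomial ideal of finite colength in two variables with
$\reg\cG=2$ and $\reg\cF=t$. In three variables $\reg\cF$ is
unbounded even for normal monomial ideals, whose Rees algebras are
Cohen-Macaulay. We also realize the odd part of any linearly
presented module as a direct summand of a special fiber ring, and
obtain ideals for which $\reg\cG$ is linear and $\reg\cF$ is doubly
exponential in the dimension. In the positive direction, the
inequality holds whenever $\depth\cF\geq\dim\cF-1$, and we give a
substitute for it when $\dim\cF=2$.
\end{abstract}

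\section{Introduction}

\noindent Throughout, $(R,\m)$ is a Noetherian local ring whose
residue field $k$ is infinite, and $I$ is a proper $R$-ideal. We
compare the Castelnuovo-Mumford regularities of the {\it Rees
algebra}, the {\it associated graded ring} and the {\it special
fiber ring} of $I$,
\[
\cR=\bigoplus_{n\geq 0}I^n,\qquad
\cG=\bigoplus_{n\geq 0}I^n/I^{n+1},\qquad
\cF=\bigoplus_{n\geq 0}I^n/\m I^n.
\]
For a finitely generated graded module $M$ over a standard graded
Noetherian ring $B$, let $a_i(M)$ be the largest degree in which
$H^i_{B_+}(M)$ is nonzero, with $a_i(M)=-\infty$ if this module
vanishes. The {\it regularity} of $M$ is
$\reg M=\max_i\{a_i(M)+i\}$. We write $\ell=\dim\cF$ for the {\it
analytic spread} of $I$ and $\mu$ for the minimal number of
generators. The {\it reduction number} $r(I)$ is the least $r$ such
that $I^{r+1}=JI^r$ for some ideal $J\subset I$ generated by $\ell$
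elements.

Two of the three regularities coincide, as $\reg\cR=\reg\cG$ by
work of Ooishi and N.~V.~Trung \cite{O,T2}. This number bounds
$r(I)$, and all three algebras are defined by equations of degrees
at most $\reg\cG+1$ \cite{T1,T2}. The regularity of $\cF$ bounds
the point from which the function $n\mapsto\mu(I^n)$ is a
polynomial, and it is natural to try to control it by $\reg\cG$ as
well. Jayanthan and Nanduri raised the following question
\cite[2.10]{JN}:
\begin{quote}
{\it If $I$ has positive grade, is $\reg\cF\leq\reg\cG$?}
\end{quote}

There is a fair amount of evidence for a positive answer. The
inequality holds if $\ell=1$ \cite{CZ}, \cite[2.2]{JN}, and under
various conditions on the module $\m\cG$ \cite[2.5 and 2.6]{JN}.
Lima and Jorge P\'erez extended results of this kind to good
filtrations \cite{LP}. It also holds for ideals generated by forms
of one degree in a standard graded algebra over a field, because
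$\cF$ is then a direct summand of $\cR$. In that setting the issue
is whether equality holds, as conjectured by Eisenbud and Ulrich
for ideals of finite colength \cite{EU}. We refer to \cite{RTT,DT}
for this problem, and to \cite{EUC} for examples with
$\reg\cF<\reg\cR$. D.~T.~Trung proposed to compare the two
regularities for arbitrary monomial ideals in two variables
\cite[3.4]{DT}. For a general $\m$-primary ideal, Dung and Hoa
bounded $\reg\cF$ in terms of the dimension and an extended degree
\cite{DH}.

\medskip

The paper is organized as follows. In Section 2 we answer the
question in the negative. Our main result, Theorem~\ref{main},
provides for every $t\geq 2$ a monomial ideal of finite colength in
$k[x,y]$ with $\reg\cG=2$ and $\reg\cF=t$. Ideals with these
invariants then exist in every Cohen-Macaulay local ring of
dimension at least two that contains an infinite field $($see
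Corollary~\ref{anyring}$)$. Among $\m$-primary ideals of
Cohen-Macaulay rings, neither the dimension nor the value of
$\reg\cG$ can be lowered. The idea is to decompose $\cR$ into
modules of small regularity over the Rees algebra of a simpler
ideal, in such a way that multiplication by $x$ and by $y$ sends
two summands into a third one. The sum of the two images can have
large regularity, and it is this sum that one factors out in
passing to $\cF$. On the positive side, we show that the inequality
holds if $\depth\cF\geq\ell-1$ $($see Lemma~\ref{top}$)$, and we
prove a corrected bound for $\ell=2$ $($see
Proposition~\ref{upper}$)$.

In Section 3 we carry out a similar construction starting from an
arbitrary matrix of linear forms $($see Theorem~\ref{universal}$)$.
As one consequence we determine all pairs $(\reg\cG,\reg\cF)$ that
occur for $\m$-primary ideals of regular local rings when $\cG$ has
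almost maximal depth $($see Corollary~\ref{pairs}$)$. Combining the
construction with examples of Koh \cite{K}, we also find that
$\reg\cF$ is not bounded by any polynomial in $\reg\cG$, $\mu(I)$
and the multiplicity $e(I)$ $($see Corollary~\ref{double}$)$.

Section 4 deals with normal ideals. For these the inequality is
true in regular local rings of dimension two. We show that it fails
by an arbitrary amount for normal monomial ideals in three
variables $($see Theorem~\ref{normal}$)$.

All our examples are ideals in a polynomial ring $S$ over $k$ that
are primary to the ideal $\m$ generated by the variables.
Localizing at $\m$ changes neither $\cG$ nor $\cF$, so we pass
freely between $S$ and $R=S_{\m}$.

\medskip

\section{Regularity of $\cF$ in dimension two}

\noindent The aim of this section is Theorem~\ref{main}. We first
show that the top two local cohomology modules of $\cF$ are always
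governed by $\cG$.

\begin{Lemma}\label{top}
Let $(R,\m)$ be a Noetherian local ring with infinite residue field
and let $I$ be an $R$-ideal with analytic spread $\ell\geq 1$. Then
\[
a_{\ell}(\cF)\leq a_{\ell}(\cG)\qquad\text{and}\qquad
a_{\ell-1}(\cF)\leq\max\{a_{\ell-1}(\cG),a_{\ell}(\cG)\}.
\]
In particular, if $\depth\cF\geq\ell-1$ then $\reg\cF\leq\reg\cG$.
\end{Lemma}
\demo Write $H^i=H^i_{\cG_+}$. Up to radical, $\cG_+$ is generated
by $\ell$ elements, so the functor $H^{\ell}$ is right exact. Both
$\cF$ and $\m\cG$ are homomorphic images of finite direct sums of
unshifted copies of $\cG$. Hence $a_{\ell}(\cF)$ and
$a_{\ell}(\m\cG)$ are at most $a_{\ell}(\cG)$. The second
inequality now follows from the exact sequence
$H^{\ell-1}(\cG)\to H^{\ell-1}(\cF)\to H^{\ell}(\m\cG)$. \QED

\begin{Remark}\label{small}
{\rm For $\ell=1$, Lemma~\ref{top} recovers the inequality in
\cite[2.2]{JN}. The lemma also applies if $R$ is Cohen-Macaulay,
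$I$ is $\m$-primary and $\reg\cG\leq 1$. Indeed, in this case
$r(I)\leq 1$, and then $\cF$ is Cohen-Macaulay by a theorem of
Huneke and Sally \cite{HS}.}
\end{Remark}

We will use three classical facts about integrally closed ideals of
finite colength in a two-dimensional regular local ring with
infinite residue field. Products of such ideals are integrally
closed, and such an ideal $\fa$ satisfies $\mu(\fa)=o(\fa)+1$,
where $o$ denotes the order \cite[Appendix 5]{ZS},
\cite[Chapter 14]{SH}. Moreover $\fa^2=J\fa$ for every minimal
reduction $J$ of $\fa$ \cite{LT}.

\begin{Theorem}\label{main}
Let $k$ be an infinite field and let $t\geq 2$ be an integer. There
exists an $(x,y)$-primary monomial ideal $I\subset k[x,y]$ with
$5t+7$ minimal generators such that
\begin{itemize}
\item[$({\it a})$] $\reg\cG=2$ and $\depth\cG\geq 1$;
\item[$({\it b})$] $\reg\cF=t$ and $\depth\cF=0$.
\end{itemize}
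More precisely, $[H^0_{\cF_+}(\cF)]_n$ has dimension $t+1-n$ for
$1\leq n\leq t$ and is zero for all other $n$.
\end{Theorem}
\demo Set $N=t+2$, $S=k[x,y]$, $X=x^4$, $Y=y^4$ and $P=k[X,Y]$.
Give $X$ weight $2$ and $Y$ weight $3$, and let $\fw_j$ be the
$P$-ideal spanned by the monomials of weight at least $j$. Write
$U=X^3$ and $V=Y^2$. Every monomial of $P$ is a monomial in $U,V$
times one of $1,X,Y,X^2,XY,X^2Y$, whose weights are $0,2,3,4,5,7$.
In particular, the monomials of weight $6N-2$ are
\[
g_i=X^2U^iV^{N-1-i},\qquad 0\leq i\leq N-1.
\]
There are also $N$ monomials of weight $6N-1$, two of which are
$f_0=XYV^{N-1}$ and $f_1=XYUV^{N-2}$. Consider the $P$-ideals
\[
\begin{array}{ll}
\fa=(f_0,f_1)+\fw_{6N},\qquad & \fb=\fw_{6N-2},\\[.1cm]
\fb'=(g_0)+\fw_{6N-1}, & \fb''=(g_{N-1})+\fw_{6N-1}.
\end{array}
\]
Each of them consists of consecutive monomials of one weight
together with all monomials of larger weight. Hence each contains
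every monomial in its Newton polygon, and is integrally closed.
Furthermore
\begin{equation}\label{eq1}
\fa\subset\fb'\subset\fb,\qquad \fa\subset\fb''\subset\fb,\qquad
(X,Y)\fb\subset\fa.
\end{equation}
We define
\[
I=\fa S+x^2y^3\,\fb'S+x^3y^2\,\fb''S+x^3y^3\,\fb S.
\]

The ring $S$ is a free $P$-module on the monomials $\beta=x^iy^j$
with $0\leq i,j\leq 3$. Let $\fc_{\beta}$ be $\fb'$, $\fb''$, $\fb$
for $\beta=x^2y^3$, $x^3y^2$, $x^3y^3$, respectively, and let
$\fc_{\beta}=\fa$ for the other $\beta$. By $(\ref{eq1})$ the
$P$-module $\bigoplus\beta\fc_{\beta}$ is closed under
multiplication by $x$ and $y$, so it equals $I$. The product of any
two of the monomials $x^2y^3$, $x^3y^2$, $x^3y^3$, equal or not, is
divisible by $XY$, and $XY\fb^2\subset\fa^2$ by $(\ref{eq1})$. Thus
$I^2=\fa I$, which gives
\begin{equation}\label{eq2}
I^n=\bigoplus_{\beta}\beta\,\fc_{\beta}\,\fa^{n-1}\qquad
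\text{for every } n\geq 1.
\end{equation}

We first show that $\depth\cG\geq 1$ and $\reg\cG\leq 2$. Let
$h=\sum\beta h_{\beta}\in I^n$, with $h_{\beta}\in P$, and suppose
that $hI^j\subset I^{n+j+1}$ for some $j$. Then
$h_{\beta}\fa^j\subset(\fc_{\beta}\fa^n)\fa^j$ by $(\ref{eq2})$.
Hence $h_{\beta}$ is integral over the integrally closed ideal
$\fc_{\beta}\fa^n$, and so $h\in I^{n+1}$. This proves that
$H^0_{\cG_+}(\cG)=0$. Now localize and let $J$ be a minimal
reduction of $\fa$. One has $I^3=\fa^2I=J\fa I=JI^2$. The initial
form $f^*\in[\cG]_1$ of a general element $f\in J$ is regular on
$\cG$. Therefore $\cG/(f^*)$ has the same regularity as $\cG$, and
it is the associated graded ring of $I/(f)$ \cite{VV}. For an ideal
of grade one and analytic spread one, the regularity of the
associated graded ring equals the reduction number \cite[2.2]{JN}.
Thus $\reg\cG=r(I/(f))\leq 2$.

Next we compute $\cF$. Write $\fd=\fb'+\fb''$. By $(\ref{eq2})$,
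for $n\geq 1$ the coefficient ideal of $\beta$ in
$\m I^n=xI^n+yI^n$ is $(X,Y)\fa^n$ if $\beta=1$, it is
$\fd\fa^{n-1}$ if $\beta=x^3y^3$, and it is $\fa^n$ in all other
cases. Hence, as a graded module over the Rees algebra of $\fa$,
\begin{equation}\label{eq3}
\cF\cong\cF(\fa)\ \oplus\
\bigoplus_{n\geq 1}\frac{\fb'\fa^{n-1}}{\fa^n}\ \oplus\
\bigoplus_{n\geq 1}\frac{\fb''\fa^{n-1}}{\fa^n}\ \oplus\ E,
\qquad E=\bigoplus_{n\geq 1}\frac{\fb\fa^{n-1}}{\fd\fa^{n-1}}.
\end{equation}
As $\fa S$ is a reduction of $I$, the local cohomology of $\cF$ can
be computed over this Rees algebra. The first three summands have
positive depth: $\cF(\fa)$ is Cohen-Macaulay because
$r(\fa)\leq 1$, and $\fa^{n+j}\colon\fa^j=\fa^n$ because $\fa^n$ is
integrally closed.

To determine $E$ we claim that
\begin{equation}\label{eq4}
\fb\,\fw_{6N}\subset\fd\,\fa.
\end{equation}
Let $u$ be a monomial of weight at least $12N-2$. Its factor in
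$U,V$ has degree at least $(12N-9)/6\geq N$, so $u$ is divisible by
some $U^iV^{N-i}\in\fa$. If the weight of $u$ is at least $12N-1$,
then the quotient lies in $\fw_{6N-1}\subset\fd$. Otherwise
$u=X^2U^jV^{2N-1-j}$ for some $j$. In this case $u=g_0U^jV^{N-j}$
if $j\leq N$, and $u=g_{N-1}U^{j-N+1}V^{2N-1-j}$ if $j>N$. This
proves $(\ref{eq4})$.

By $(\ref{eq4})$, the vector space $E_n$ is spanned by the images
of the monomials
\[
g_i\,f_1^{\,j}f_0^{\,n-1-j},\qquad 0\leq i\leq N-1,\quad
0\leq j\leq n-1.
\]
Since $g_{i+1}/g_i=f_1/f_0=U/V$, two of these monomials are equal
if and only if they have the same value of $i+j$. They have the
least possible weight in $\fb\fa^{n-1}$. Consequently such a
monomial belongs to $\fd\fa^{n-1}$ if and only if it can be written
with $i=0$ or $i=N-1$, that is, if and only if $i+j\leq n-1$ or
$i+j\geq N-1$. It follows that
\[
\dim_kE_n=\max\{N-1-n,0\}=\max\{t+1-n,0\}\qquad\text{for }n\geq 1.
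\]
In particular $E$ has finite length, and so $E=H^0_{\cF_+}(\cF)$.

We have shown that $\depth\cF=0$ and $a_0(\cF)=t$. Since $\cF$ is
not Cohen-Macaulay, Remark~\ref{small} forces $\reg\cG=2$.
Lemma~\ref{top} gives $a_i(\cF)+i\leq 2\leq t$ for $i=1,2$, hence
$\reg\cF=t$. Finally, $o(\fa)=2N$, and $(\ref{eq3})$ in degree one
yields $\mu(I)=(2N+1)+2(N-1)+(N-2)=5t+7$. \QED

\bigskip

By the Grothendieck-Serre formula, for these ideals the length of
$I^n/I^{n+1}$ agrees with its Hilbert polynomial for all $n\geq 2$,
whereas $\mu(I^n)$ exceeds its Hilbert polynomial by $t+1-n$ for
$2\leq n\leq t$.

\begin{Corollary}\label{anyring}
Let $(R,\m)$ be a Cohen-Macaulay local ring of dimension $d\geq 2$
that contains an infinite field. For every $t\geq 2$ there exists
an $\m$-primary ideal with $\reg\cG=2$, $\reg\cF=t$,
$\depth\cG\geq d-1$ and $\depth\cF=d-2$.
\end{Corollary}
\demo Let $k_0\subset R$ be an infinite field, let
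$I\subset k_0[x,y]$ be as in Theorem~\ref{main}, and set
$I'=(I,z_3,\ldots,z_d)$ in the localization $R'$ of
$k_0[x,y,z_3,\ldots,z_d]$ at the origin. Then $\cG(I')$ and
$\cF(I')$ are polynomial rings in $d-2$ variables over $\cG(I)$ and
$\cF(I)$, so $I'$ has the required invariants. A system of
parameters of $R$ defines a flat local homomorphism $R'\to R$. The
ideal $I'R$ is $\m$-primary, $\cG(I'R)=\cG(I')\otimes_{R'}R$, and
$\cF(I'R)=\cF(I')\otimes_{k_0}R/\m$. By faithful flatness none of
the numbers $a_i$ changes. \QED

\bigskip

Thus the depth assumption in Lemma~\ref{top} cannot be relaxed. For
ideals of analytic spread two, one obtains a valid bound by taking
the number of generators of a power into account.

\begin{Proposition}\label{upper}
Let $(R,\m)$ be a Noetherian local ring with infinite residue
field, let $I$ be an $R$-ideal with analytic spread $2$, and write
$\rho=\reg\cG$. Then
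\[
\reg\cF\leq\rho+\mu(I^{\rho})-1.
\]
In particular, if $R$ is regular of dimension two and $I$ is
$\m$-primary, then $\reg\cF\leq(o(I)+1)\reg\cG$.
\end{Proposition}
\demo A minimal reduction of $I$ makes $\cG$ a finite module over
$(R/I)[T_1,T_2]$, of regularity $\rho$. Hence the Koszul homology
$H_i(T;\cG)$ vanishes in degrees $>\rho+i$. Being images of sums of
copies of $\cG$, the modules $\m\cG$ and $\cF$ are generated in
degrees $\leq\rho$. The exact sequence
\[
H_1(T;\cG)\longrightarrow H_1(T;\cF)\longrightarrow H_0(T;\m\cG)
\]
then shows that $\cF$ is related in degrees $\leq\rho+1$ over
$A=k[T_1,T_2]$. It follows that $M=\cF_{\geq\rho}(\rho)$ is
generated in degree zero and has linear relations. Writing
$m=\mu(I^{\rho})$, its minimal free resolution has the form
\[
0\longrightarrow\bigoplus_{j=1}^{s-q}A(-1-\varepsilon_j)
\longrightarrow A(-1)^s\stackrel{\psi}{\longrightarrow}A^m,
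\]
where $q\leq m$ is the rank of $\psi$ and $\varepsilon_j\geq 1$. On
${\mathbb P}^1_k$ the image of $\psi$ is a subsheaf of a trivial
bundle, so its degree $\sum\varepsilon_j-q$ is not positive. Thus
$\varepsilon_j\leq m$ for every $j$, and $\reg M\leq m-1$. As
$\reg\cF\leq\rho+\reg M$, the first assertion follows. For the
second one, use that $\mu(I^{\rho})\leq\rho\,o(I)+1$ by the
Hilbert-Burch theorem. \QED

\bigskip

The ideal of Theorem~\ref{main} contains $y^{8(t+2)}$, and hence
satisfies $\reg\cF\geq o(I)/8-2$. So for $\reg\cG=2$ the linear
dependence on the order in Proposition~\ref{upper} is optimal up to
a constant factor.

\medskip

\section{The regularity of $\cF$ versus the regularity of linearly
presented modules}

\noindent The summand $E$ in $(\ref{eq3})$ is the cokernel of a
matrix of linear forms in $f_0,f_1$. In this section we build an
arbitrary matrix of linear forms into $\cF$, while $\reg\cG$
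depends only on the number of variables.

Let $P=k[X_1,\ldots,X_d]$ be a standard graded polynomial ring and
let $B=\bigoplus_nP_{2n}$ be its second Veronese subring. For a
graded $P$-module $M$ we denote by $M^{\odd}$ the graded $B$-module
with $[M^{\odd}]_n=M_{2n-1}$. Computing local cohomology with the
\v{C}ech complex on $X_1^2,\ldots,X_d^2$, one sees that
\begin{equation}\label{eq5}
H^i_{B_+}(M^{\odd})=H^i_{P_+}(M)^{\odd}.
\end{equation}
Notice that $P(-1)^{\odd}=B(-1)$.

\begin{Theorem}\label{universal}
Let $k$ be an infinite field, let $d\geq 2$, and let $M$ be the
cokernel of a homogeneous map $\varphi\colon P(-1)^s\to P^b$ with
$b,s\geq 1$ whose matrix has no zero column. Set $w=b(s+1)$. There
exists an $\m$-primary ideal $I$ in a polynomial ring in $d$
variables over $k$ such that
\begin{itemize}
\item[$({\it a})$] $\mu(I)\leq\binom{d+1}{2}+wd$ and
$e(I)=2^d(2w+2)^2$;
\item[$({\it b})$] $\reg\cG=\lfloor d/2\rfloor+1$ and
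$\depth\cG\geq d-1$;
\item[$({\it c})$] $\cF$ is a finite graded $B$-algebra having
$M^{\odd}$ as a direct summand,
\[
\reg\cF=\max\{\lfloor d/2\rfloor+1,\ \reg M^{\odd}\},
\]
and $H^i_{\cF_+}(\cF)\cong H^i_{P_+}(M)^{\odd}$ whenever
$i\leq d-2$.
\end{itemize}
\end{Theorem}
\demo Set $c=2w+2$ and $p=3w+2$. We embed $P$ into
$S=k[x,y,X_3,\ldots,X_d]$ by $X_1=x^c$, $X_2=y^c$, and write
$Q=P_+S$. Let $A_j$ be the $k$-span of the monomials of degree $j$
in $x,y$ whose two exponents are less than $c$. Then
$S=\bigoplus_jA_j\otimes_kP$. We regard $S$ as a graded free
$P$-module with all $A_j$ in degree zero, and write $[S]_i$ for its
components. Thus $Q^n=\bigoplus_{i\geq n}[S]_i$.

For $1\leq i\leq b$ set
$\beta_i=x^{w+2+(i-1)(s+1)}y^{w+2+(b-i)(s+1)}$. Comparing exponents
of $x$ one finds that
\[
A_{p+1}=\bigoplus_{i=1}^b\beta_i\,k[x,y]_s\qquad\text{and}\qquad
A_p\supset\bigoplus_{i=1}^b\beta_i\,k[x,y]_{s-1}.
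\]
Choose distinct $\lambda_1,\ldots,\lambda_s\in k$, and write
$\pi=\prod_j(x-\lambda_jy)$ and $\pi_j=\pi/(x-\lambda_jy)$. By
Lagrange interpolation $\pi_1,\ldots,\pi_s$ form a basis of
$k[x,y]_{s-1}$. Hence $\pi,y\pi_1,\ldots,y\pi_s$ form a basis of
$k[x,y]_s$. Now set
\[
h_j=\pi_j\sum_{i=1}^b\varphi_{ij}\beta_i\in A_p\otimes P_1,\qquad
H=\sum_jPh_j,\qquad H'=\sum_j(Pxh_j+Pyh_j).
\]
Then $H\subset A_p\otimes P$ and $H'\subset A_{p+1}\otimes P$.

Let $C=\bigoplus_{j=1}^sP^b/P\varphi_j$, where $\varphi_j$ is the
$j$-th column of $\varphi$. The elements $\beta_i\pi_j$ are
linearly independent over $k$, and no $\varphi_j$ is zero.
Therefore
\begin{equation}\label{eq6}
H\cong P(-1)^s,\qquad (A_p\otimes P)/H\cong C\oplus P^{b+1}.
\end{equation}
On the other hand, $H'$ is generated by the elements
$(x-\lambda_jy)h_j=\sum_i\varphi_{ij}\beta_i\pi$ and
$yh_j=\sum_i\varphi_{ij}\beta_iy\pi_j$. As the $\beta_i\pi$ and the
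$\beta_iy\pi_j$ form a basis of $A_{p+1}$, we obtain
\begin{equation}\label{eq7}
(A_{p+1}\otimes P)/H'\cong M\oplus C.
\end{equation}

Consider the following graded $P$-submodules of $S$, both generated
in degree one:
\[
W=H\oplus\bigoplus_{j>p}A_j\otimes P_+,\qquad
W'=H'\oplus\bigoplus_{j>p+1}A_j\otimes P_+.
\]
We define $I=Q^2\oplus[W]_1$. Both exponents of a monomial in $A_j$
with $j\geq p$ are at least $w+1=c/2$. So the product of such a
monomial with $x$ or $y$ either lies in $A_{j+1}$ or lies in
$\m Q$, and every monomial of $A_{j+1}$ arises in this way. Also
$X_i[W]_1\subset\m Q^2$ for all $i$. It follows that $I$ is an
$S$-ideal and that
\[
\m I=\m Q^2\oplus[W']_1.
\]
Moreover the product of two such monomials is divisible by
$X_1X_2$. Thus $[W]_1[W]_1\subset Q^4$ and $I^2=Q^2I$. Multiplying
$I$ and $\m I$ by $P_{2n-2}$ we conclude that
\begin{equation}\label{eq8}
I^n=Q^{2n}\oplus[W]_{2n-1},\qquad
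\m I^n=\m Q^{2n}\oplus[W']_{2n-1}
\end{equation}
for $n\geq 1$. These formulas hold trivially for $n=0$ as well.

The inclusions $P_{2n}\subset I^n$ make $\cG$ and $\cF$ into graded
$B$-algebras. They are finite over $B$ since $I^2=Q^2I$ and $S/I$
has finite length. Hence their local cohomology can be computed
with respect to $B_+$. From $(\ref{eq6})$, $(\ref{eq7})$ and
$(\ref{eq8})$ we obtain isomorphisms of graded $B$-modules
\begin{align}
\cG&\cong W^{\odd}\oplus B^{c^2}\oplus(S/W)^{\odd}(1),\label{eq9}\\
\cF&\cong B\oplus(W/W')^{\odd}\cong
B\oplus B(-1)^s\oplus C^{\odd}\oplus M^{\odd}.\label{eq10}
\end{align}
Here we have used that $(P_+)^{\odd}=P^{\odd}$. By $(\ref{eq6})$
and $(\ref{eq9})$, $\cG$ is a direct sum of copies of
\[
B,\quad B(-1),\quad P^{\odd},\quad P^{\odd}(1),\quad C^{\odd}(1),
\]
and $B(-1)$ does occur.

The module $H^d_{P_+}(P)$ is nonzero exactly in the degrees
$\leq-d$. By $(\ref{eq5})$, the modules $B(-1)$ and $P^{\odd}$ are
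therefore Cohen-Macaulay of dimension $d$, with regularities
$\lfloor d/2\rfloor+1$ and $\lceil d/2\rceil$, respectively. The
resolution $0\to P(-1)^s\to P^{bs}\to C\to 0$ shows that
$\depth C\geq d-1$, $a_{d-1}(C)\leq 1-d$ and $a_d(C)\leq-d$. Thus
$C^{\odd}$ has depth at least $d-1$ and regularity at most
$\lceil d/2\rceil$. This proves $({\it b})$, and together with
$(\ref{eq10})$ it proves $({\it c})$.

As to $({\it a})$, one has $e(I)=e(Q^2)=2^dc^2$. Since
$\dim_kA_{p+1}=w$ and $\dim_k[H']_1\geq s$, we also have
$\mu(I)=\dim_kP_2+s+wd-\dim_k[H']_1\leq\binom{d+1}{2}+wd$. \QED

\bigskip

The next example shows that Lemma~\ref{top} does not extend to any
of the lower local cohomology modules.

\begin{Example}\label{kronecker}
{\rm Let $b\geq 2$ and let $L$ be the $k[X_1,X_2]$-module presented
by the $b$ by $b+1$ matrix
\[
\begin{pmatrix}
X_1&X_2&&\\ &\ddots&\ddots&\\ &&X_1&X_2
\end{pmatrix}.
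\]
It has finite length, with $\dim_kL_j=b-j$ for $0\leq j\leq b$. Fix
$i$ with $0\leq i\leq d-2$ and let $M=L[X_3,\ldots,X_{i+2}]$, on
which the remaining variables act as zero. This is a linearly
presented Cohen-Macaulay $P$-module of dimension $i$, and
$H^i_{P_+}(M)$ is nonzero in degrees $b-1-i$ and $b-2-i$ and
vanishes above them. The ideal of Theorem~\ref{universal} then
satisfies
\[
\reg\cG=\lfloor d/2\rfloor+1,\qquad\depth\cF=i,\qquad
a_i(\cF)=\lfloor(b-i)/2\rfloor.
\]}
\end{Example}

Jayanthan and Nanduri proved that $\reg\cF\geq\reg\cG$ whenever
$\grade I=\ell$ and $\grade\cG_+\geq\ell-1$ \cite[2.3]{JN}. They
were led to their question by the lack of an example in which this
inequality is strict. We can now list all possibilities.

\begin{Corollary}\label{pairs}
Let $I$ range over the $\m$-primary ideals of regular local rings
$R$ of positive dimension with infinite residue field such that
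$\depth\cG\geq\dim R-1$. The pairs $(\reg\cG,\reg\cF)$ that occur
are exactly $(0,0)$, $(1,1)$, and $(\rho,t)$ with
$2\leq\rho\leq t$.
\end{Corollary}
\demo No other pair can occur, by \cite[2.3]{JN} and
Remark~\ref{small}. The ideals $\m$ and $\m^2$ in dimension two
give $(0,0)$ and $(1,1)$. For $2\leq\rho\leq t$ apply
Theorem~\ref{universal} to the module of Example~\ref{kronecker}
with $d=2\rho-2$, $i=0$ and $b=2t$. \QED

\begin{Corollary}\label{double}
Let $r\geq 4$ and $d=22r$. There exists an $\m$-primary ideal $I$
in a polynomial ring in $d$ variables over ${\mathbb C}$ with
$\mu(I)\leq 2d^6$, $e(I)\leq 9d^{10}2^d$,
\[
\reg\cG=11r+1\qquad\text{and}\qquad
\reg\cF\geq 2^{2^{r-1}-1}-1.
\]
In particular, $\reg\cF$ is not bounded by any polynomial in
$\reg\cG$, $\mu(I)$ and $e(I)$.
\end{Corollary}
\demo Koh \cite{K} constructed an ideal generated by forms of
degree at most two in at most $22r$ variables that has a minimal
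first syzygy of degree at least $2^{2^{r-1}}$. After eliminating
linear forms and adjoining variables, we obtain an ideal
$\fa\subset P={\mathbb C}[X_1,\ldots,X_d]$ generated by quadrics
with $\sigma=\reg P/\fa\geq 2^{2^{r-1}}-2$. The module
\[
M=(P_+/\fa)(1)\oplus(P_+^2/\fa)(2)
\]
is generated by $b\leq d^2$ elements of degree zero and has linear
relations. We choose a presentation whose columns are linearly
independent over ${\mathbb C}$, so that $s\leq bd\leq d^3$.
Theorem~\ref{universal} yields an ideal with the asserted values of
$\reg\cG$ and bounds on $\mu(I)$ and $e(I)$.

Choose $i$ and $m$ with $m+i=\sigma$ and
$[H^i_{P_+}(P/\fa)]_m\neq 0$. Then $m\geq\sigma-d\geq 2$. In
degrees $\geq 2$ the modules $P/\fa$, $P_+/\fa$ and $P_+^2/\fa$
have the same local cohomology. Hence $H^i_{P_+}(M)$ is nonzero in
the degrees $m-1$ and $m-2$, one of which is odd. By $(\ref{eq5})$
and Theorem~\ref{universal}$({\it c})$,
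\[
\reg\cF\geq\reg M^{\odd}\geq\frac{m-1}{2}+i\geq\frac{\sigma-1}{2}.
\]
As $\reg\cF$ is an integer, the assertion follows. \QED

\bigskip

Since $\cF$ is defined by equations of degrees at most $\reg\cG+1$
in $\mu(I)$ variables, the bound of Caviglia and Sbarra \cite{CS}
gives $\reg\cF\leq(2\reg\cG+2)^{2^{\mu(I)-2}}$ whenever
$\mu(I)\geq 2$. Corollary~\ref{double} shows that doubly
exponential growth, in a fixed positive power of $\mu(I)$, does
occur.

\medskip

\section{Does normality bound the regularity of $\cF$?}

\noindent We write $\overline{K}$ for the integral closure of an
ideal $K$, and recall that an ideal is {\it normal} if all its
powers are integrally closed. A normal $\m$-primary ideal of a
two-dimensional regular local ring has reduction number at most
one. So its special fiber ring is Cohen-Macaulay, and
$\reg\cF\leq\reg\cG$ by Lemma~\ref{top}. In dimension three this
fails already for monomial ideals.

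\begin{Theorem}\label{normal}
Let $k$ be an infinite field, let $t\geq 1$ and $N=2t+3$. In
$k[x,y,z]$ consider the ideals
\[
K=(x^Ny,\ x^{N-1}yz,\ xz^N,\ z^{N+1},\ x^{N+2},\ y^{N+2})
\qquad\text{and}\qquad I=\overline{K^2}.
\]
Then $I$ is normal, $\cR$ and $\cG$ are Cohen-Macaulay, and
$\reg\cG=2$, whereas $\depth\cF=0$ and $\reg\cF\geq t$.
\end{Theorem}
\demo Denote the generators of $K$ by $v_1,\ldots,v_6$ in the given
order, and let $\Delta$ be the convex hull of their exponent
vectors. A monomial belongs to $\overline{K^n}$ if and only if its
exponent vector lies in $n\Delta+{\mathbb R}^3_{\geq 0}$. As $K$
contains $x^{N+2},y^{N+2},z^{N+2}$, every nonnegative real vector
with coordinate sum $N+2$ lies in $\Delta+{\mathbb R}^3_{\geq 0}$.
In particular $\m^{N+2}\subset\overline{K}$.

The normality of $I$ follows by a standard argument $($see
\cite{RRV}$)$. Let $n\geq 2$. The exponent vector of a monomial in
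$\overline{K^{n+1}}$ is componentwise greater than or equal to a
boundary point of $(n+1)\Delta$. By Carath\'eodory's theorem, that
point is a nonnegative combination of the exponent vectors of three
of the $v_i$, with coefficients adding up to $n+1\geq 3$. One
coefficient is at least $1$, and so the monomial lies in
$v_i\overline{K^n}$ for some $i$. Thus
$\overline{K^{n+1}}=K\overline{K^n}$ for $n\geq 2$. This gives
$\overline{K^{2j}}=K^{2j-2}I\subset I^j$, and hence
\[
I^j=\overline{K^{2j}}\qquad\text{for every }j\geq 1.
\]
Therefore $\cR$ is a normal affine semigroup ring, which is
Cohen-Macaulay by Hochster's theorem \cite{Ho}. It follows that
$\cG$ is Cohen-Macaulay with $a_3(\cG)<0$ \cite{TI}, so that
$\reg\cG\leq 2$.

Set $n=2t=N-3$ and consider the monomial
\[
u=v_2^n\,z^2/x=v_2^{n-1}\cdot x^{N-2}yz^3.
\]
The last factor has degree $N+2$, so $u\in\overline{K^n}=I^t$. We
claim that $u\notin\m I^t$. The monomials $u/x$, $u/y$, $u/z$ have
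degree $n(N+1)$. Now $v_1,\ldots,v_4$ have degree $N+1$, while
$v_5,v_6$ have larger degree. Hence the exponent vector of a
monomial of degree $n(N+1)$ in $\overline{K^n}$ is $n$ times a
convex combination of those of $v_1,\ldots,v_4$. The weight
$\nu(x^{\alpha}y^{\beta}z^{\gamma})=N\beta+\gamma$ takes only the
values $N$ and $N+1$ on $v_1,\ldots,v_4$. So its value on such a
monomial lies between $nN$ and $nN+n$. However,
\[
\nu(u/x)=nN+n+2,\qquad\nu(u/y)=nN-1,\qquad\nu(u/z)=nN+n+1.
\]
This proves the claim.

Next we show that for each $i$ there is a $j$ with
\begin{equation}\label{eq11}
uv_i^j\in\m\,\overline{K^{n+j}}.
\end{equation}
One has the identities
\[
\begin{array}{ll}
uv_1=z\cdot v_2^{n+1}, &
uv_4^{N-3}=y\cdot v_2^{n-1}v_3^{N-2},\\[.15cm]
uv_2^2=y\cdot v_1^{N-2}v_4,\qquad &
uv_5=z\cdot v_2^n\cdot x^{N+1}z,\\[.15cm]
uv_3=z\cdot v_2^nv_4, &
uv_6=y\cdot v_2^{n-1}\cdot x^{N-2}y^{N+2}z^3.
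\end{array}
\]
As $x^{N+1}z\in\overline{K}$, it only remains to check that
$x^{N-2}y^{N+2}z^3\in\overline{K^2}$. The combination of the
exponent vectors of $v_2$ and $v_4$ with coefficients
$\frac{N-2}{N-1}$ and $\frac{1}{N-1}$ is the point
\[
\Big(N-2,\ \frac{N-2}{N-1},\ 2+\frac{1}{N-1}\Big)\in\Delta.
\]
Subtracting it from $(N-2,N+2,3)$ leaves a nonnegative vector with
coordinate sum $N+2$, which lies in
$\Delta+{\mathbb R}^3_{\geq 0}$. This completes the proof of
$(\ref{eq11})$.

Once $(\ref{eq11})$ holds for one $j$ it holds for all larger $j$,
in particular for an even one. Thus the nonzero image of $u$ in
$[\cF]_t$ is annihilated by a power of the image of each
$v_i^2\in I$. Since $(v_1^2,\ldots,v_6^2)$ is a reduction of $I$,
we conclude that $[H^0_{\cF_+}(\cF)]_t\neq 0$. Hence $\depth\cF=0$
and $\reg\cF\geq t$. Finally, $\reg\cG=2$ by Remark~\ref{small},
because $\cF$ is not Cohen-Macaulay. \QED

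\end{document}
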